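# The optimal detection delay for arbitrary composite classes under an average run length constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Ramdas showed that a change detector with average run length (ARL) $\gamma$ over a pre-change class $\mathcal P$ has worst-case delay at least $(1-o(1))\log\gamma/\inf_{P\in\mathcal P}D(Q\|P)$. They attained this bound for bounded means. We determine the exact constant for every class $\mathcal P$ and every law $Q$ on any measurable space. It is governed by a new quantity, the part of the divergence for which a witness can be learned from samples. This quantity can lie anywhere between the sequential testing rate and the KL projection. We also solve the minimax problem over an arbitrary set of pairs $(P,Q)$ under a uniform ARL constraint, including the exact trade-off with early false alarms. Finally, on a countably generated space, whenever a power-one test exists, one detector attains the oracle delay $\log\gamma/D(Q\|P)$ at every pair, in the worst case over all change times.

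## 1. The problem and previous results

Observations take values in a measurable space $(\mathsf X,\mathcal A)$. A *detector* is a stopping time $T\ge1$ of $\mathcal F_t=\sigma(U,X_1,\dots,X_t)$, where $U$ is an independent random seed.

Under $\mathbb P_P$ the data are i.i.d. with law $P$. Given a pair $(P,Q)$, under $\mathbb P_\nu$ the data are independent, the first $\nu$ have law $P$, and the rest have law $Q$. Pollak's delay is
$$C_{P,Q}(T)=\sup_{\nu\ge0}\mathbb E_\nu[T-\nu\mid T>\nu],$$
where only $\nu$ with $\mathbb P_P(T>\nu)>0$ count. We write $C^{(k)}_{P,Q}$ for the supremum over $\nu\ge k$. Lorden's delay, $\sup_\nu\operatorname{ess\,sup}\mathbb E_\nu[(T-\nu)^+\mid\mathcal F_\nu]$, is at least Pollak's.

For a class $\mathcal P$, define the ordinary and the uniform ARL by
$$\mathrm{ARL}(T)=\inf_{P\in\mathcal P}\mathbb E_PT,\qquad \mathrm{ARL}^\circ(T)=\sup_{H\in\mathbb N}\inf_{P\in\mathcal P}\mathbb E_P(T\wedge H)\le \mathrm{ARL}(T).$$
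They agree if $\sup_P\mathbb E_PT^2<\infty$, because $(T-H)^+\le T^2/H$. Let $D$ denote Kullback–Leibler divergence, and put $I(Q)=\inf_{P\in\mathcal P}D(Q\|P)$. We use the conventions $1/0=\infty$ and $1/\infty=0$.

The best previous results are the following.

* **Known pair.** The optimal delay is asymptotic to $\log\gamma/D(Q\|P)$ [1, 2, 3].
* **Structured classes.** Minimax results are known when suitable least favourable laws exist [4, 5]. Mei [6] treats parametric families under Lorden's criterion, where efficiency at all pairs at once is in general impossible.
* **Ordinary ARL.** Ram and Ramdas [7] prove the lower bound $\log\gamma/I(Q)$ for every $\mathcal P$ and attain it for bounded means.
* **A stronger constraint.** Ramdas [8] additionally requires $\mathbb P_P(T\le t)\le t/\gamma$ for all $t$. The sharp constant is then $1/\Gamma(Q)$, where $\Gamma$ is the optimal betting growth rate of [9]. He characterizes when it can be attained for all $Q$ at once. He also shows by example that these characterizations fail under ordinary ARL.
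* **Late changes.** Bhattacharyya and Ramdas [10] give a distribution-free detector with delay $\log\gamma/D(Q\|P)$ for each fixed pair, when the change falls in a late window. See also [11].

To my knowledge, the sharp constant for general classes under the ARL constraint of [7] was not known.

## 2. Results

### 2.1 Two rates

Write $Pf=\int f\,dP$. For bounded measurable $f$, put
$$\Phi_{P,Q}(f)=Qf-Pe^f+1 .$$
The Donsker–Varadhan formula, in the form of [12], states that $D(Q\|P)=\sup_f\Phi_{P,Q}(f)$. On a Polish space, bounded continuous $f$ suffice.

Let $\mathcal S$ be any nonempty set of pairs $(P,Q)$, with coordinate projections $\mathcal P$ and $\mathcal Q$. Fix a weight $r:\mathcal S\to[r_0,r_1]\subset(0,\infty)$. The default is $r\equiv1$. The uniform result in [7] uses $r=I(Q)$.

A **learner** is a bounded, jointly measurable map $(Z,x)\mapsto f_Z(x)$. Here $Z$ consists of $N$ independent samples from $P$ and $N$ from $Q$, for some finite $N$. Define the **learnable divergence**
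$$\boxed{\ \kappa(\mathcal S)=\sup_{\text{learners}}\ \inf_{(P,Q)\in\mathcal S}\ \frac{\mathbb E\,\Phi_{P,Q}(f_Z)}{r(P,Q)}\ }$$
Clearly $0\le\kappa\le\inf_{\mathcal S}D/r$. We set $\kappa(\emptyset)=\infty$.

A **score** of shape $(a,b)$, with $a\ge0$ and $b\ge1$, is a bounded measurable $F$ on $\mathsf X^{a+b}$ such that $P^{a+b}e^F\le1$ for all $P\in\mathcal P$. Its *rate* is
$$g_F(P,Q)=b^{-1}(P^a\otimes Q^b)F.$$
A **guard** is a score with $a=0$. The **testing rate** is
$$\Gamma(\mathcal S)=\sup_{\text{guards }F}\ \inf_{\mathcal S}\ g_F/r .$$
For $\mathcal S=\mathcal P\times\{Q\}$ and $r\equiv1$ we write $\kappa(\mathcal P,Q)$ and $\Gamma(\mathcal P,Q)$. The latter is the rate of [8, 9].

### 2.2 The exact constant in the problem of Ram and Ramdas

For a detector $\tau$, let $\mathcal P_{\tau,K}=\{P\in\mathcal P:\mathbb E_P\tau^2\le K\}$. Put
$$\kappa^*(\mathcal P,Q)=\sup_\tau\ \inf_{K<\infty}\ \kappa(\mathcal P_{\tau,K},Q),$$
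where $\tau$ ranges over detectors with $\sup_{P\in\mathcal P}C_{P,Q}(\tau)<\infty$.

**Theorem 1.** Let $\mathcal P\ne\emptyset$ and $Q$ be arbitrary.

(a) We have $\Gamma\le\kappa\le\kappa^*\le I(Q)$, and
$$\lim_{\gamma\to\infty}\frac1{\log\gamma}\ \inf_{\mathrm{ARL}(T)\ge\gamma}\ \sup_{P\in\mathcal P}C_{P,Q}(T)=\frac1{\kappa^*(\mathcal P,Q)} .$$

(b) If $\sup_{P\in\mathcal P}D(Q\|P)<\infty$, then $\kappa^*=\kappa$, and the same limit holds for Lorden's delay.

(c) For any $0<\alpha_1\le\alpha_2\le\alpha_3<\infty$, there are a countable class $\mathcal P$ and a law $Q$ with $\Gamma=\alpha_1$, $\kappa=\kappa^*=\alpha_2$ and $I(Q)=\alpha_3$.

So the bound of [7] can be unattainable by an arbitrarily large factor. Change detection can also be arbitrarily faster than the testing rate suggests.

The correction from $\kappa$ to $\kappa^*$ discards laws under which a rule with bounded delay already has very long runs. It accounts for degenerate cases such as the example in [8] with delay two and arbitrarily large ARL.

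### 2.3 Arbitrary sets of pairs

For $\theta\in[0,1]$, let $\mathcal T_\theta(\gamma)$ be the set of detectors with $\mathrm{ARL}^\circ(T)\ge\gamma$ and
$$\mathbb P_P(T\le t)\le\gamma^{-\theta}+t/\gamma\qquad(P\in\mathcal P,\ t\ge0).\tag{1}$$
For $\theta=0$, condition (1) is vacuous. For $\theta=1$ it is the constraint of [8], up to a factor two in $\gamma$.

Throughout, $w=\lceil(\log\gamma)^2\rceil$. Put
$$W_\theta(\gamma)=\inf_{T\in\mathcal T_\theta(\gamma)}\sup_{\mathcal S}\,r\,C_{P,Q}(T),\qquad W_{\rm late}(\gamma)=\inf_{T\in\mathcal T_0(\gamma)}\sup_{\mathcal S}\,r\,C^{(w)}_{P,Q}(T).$$

**Theorem 2.** Let $\mathcal S$ be arbitrary. The classes $\mathcal P$ and $\mathcal Q$ may overlap.

(a) $W_{\rm late}(\gamma)/\log\gamma\to1/\kappa$. The limit is unchanged if the ARL constraint is imposed under every law on $\mathsf X$.

(b) We have $\Gamma\le\kappa$. If $\Gamma=0$, then $W_\theta(\gamma)\ge r_0\gamma$. If $\Gamma>0$, then
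$$\frac{W_\theta(\gamma)}{\log\gamma}\longrightarrow\max\Big\{\frac\theta\Gamma,\ \frac1\kappa\Big\}.$$

(c) Both limits also hold with $\mathrm{ARL}$ in place of $\mathrm{ARL}^\circ$ if $\sup_{\mathcal S}D<\infty$, or if $\kappa=\inf_{\mathcal S}D/r$.

### 2.4 One detector that is optimal at every pair

Say that $(\mathcal P,\mathcal Q)$ is *testable* if there are countably many measurable $\varphi_j:\mathsf X^{n_j}\to[0,1]$ such that each $Q\in\mathcal Q$ satisfies $Q^{n_j}\varphi_j>\sup_{P\in\mathcal P}P^{n_j}\varphi_j$ for some $j$. By [8], this is equivalent to the existence of a power-one sequential test of $\mathcal P$ against $\mathcal Q$.

**Theorem 3.** Let $\mathcal A$ be countably generated.

(a) If $(\mathcal P,\mathcal Q)$ is testable, there are detectors $T_\gamma$ such that, for all large $\gamma$, $\mathrm{ARL}^\circ(T_\gamma)\ge\gamma$ and $\mathbb P_P(T_\gamma\le t)\le(\log\gamma)^{-2}+t/\gamma$ on $\mathcal P$, and
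$$\frac{C_{P,Q}(T_\gamma)}{\log\gamma}\longrightarrow\frac1{D(Q\|P)}\qquad\text{for every }P\in\mathcal P,\ Q\in\mathcal Q .$$
No detector with ARL at least $\gamma$ has a smaller constant at any pair, even if it knows that pair.

(b) If $(\mathcal P,\mathcal Q)$ is not testable and $\mathrm{ARL}^\circ(T_\gamma)\ge\gamma$ for all $\gamma\in\mathbb N$, then some $Q\in\mathcal Q$ has $\mathbb E_QT_\gamma\ge\gamma$ for all $\gamma\in\mathbb N$.

(c) Let $\mathsf X$ be Polish, $\mathcal P$ weakly compact and $\theta\in[0,1]$. There is one family $T_\gamma\in\mathcal T_\theta(\gamma)$ with
$$\frac{C_{P,Q}(T_\gamma)}{\log\gamma}\longrightarrow\max\Big\{\frac\theta{I(Q)},\ \frac1{D(Q\|P)}\Big\}\qquad\text{for every }P\in\mathcal P,\ Q\notin\mathcal P .$$
No family in $\mathcal T_\theta(\gamma)$ does better at any pair.

This improves on [7] even for bounded means. Take baseline $1/2$, $P=\mathrm{Ber}(0.1)$ and $Q=\mathrm{Ber}(0.6)$. The detector of [7] has constant $1/I(Q)\approx49.7$. Ours has constant $1/D(Q\|P)\approx1.33$, under the same ARL constraint and delay criterion.

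Theorem 3 also separates Pollak's and Lorden's criteria at first order. If the laws in $\mathcal P$ are mutually absolutely continuous, Lorden's delay does not depend on $P$. Its constant is therefore at least $1/I(Q)$ at every $P$.

### 2.5 Computing $\kappa$

**Proposition 4.**

(a) If $\mathsf X$ is Polish, $\mathcal S$ is weakly compact and $r$ is upper semicontinuous, then $\kappa=\inf_{\mathcal S}D/r$. If also $\mathcal P\cap\mathcal Q=\emptyset$, then $\Gamma>0$.

(b) Let $\mathsf X$ be Polish and $r\equiv1$. If all the laws have uniformly bounded densities with respect to one probability measure, then $\kappa$ is the minimum of $D$ over the weak closure of $\mathcal S$.

(c) Let $r\equiv1$ and let one probability measure dominate all the laws. Suppose $Q\ll P$ on $\mathcal S$ and $\epsilon_B:=\sup_{\mathcal S}Q(\log\frac{dQ}{dP}-B)^+\to0$ as $B\to\infty$. Then, with $\Pi$ ranging over finitely supported priors on $\mathcal S$,
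$$\kappa=\lim_{N\to\infty}\inf_\Pi D\Big(\int P^N\otimes Q^N\otimes Q\,d\Pi\ \Big\|\ \int P^N\otimes Q^N\otimes P\,d\Pi\Big).$$

For a single $Q$, the divergence in (c) is the expected divergence from $Q$ to the Bayes predictive law after $N$ pre-change observations. The least favourable object is thus a sequence of priors that are hard to learn.

## 3. Preliminaries

We use Ville's and Hoeffding's inequalities. We also use Wald's bound: a random walk with i.i.d. steps of mean $m>0$ and absolute value at most $B$ reaches level $u>0$ in expected time at most $(u+B)/m$.

If $|f|\le B$, then $|\Phi(f)|\le B+e^B$ and $\Phi(f)\le B+1$. Since $\Phi$ is concave in $f$, averaging a randomized learner over its seed does not decrease $\mathbb E\Phi$. So learners may be randomized. For the same reason, when $Q$ is fixed, a learner needs no $Q$-samples.

The first lemma is the usual confidence-boosting argument from learning theory.

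**Lemma 5.** Let $\rho:\mathcal S\to\mathbb R$ and $p>0$. Suppose a learner satisfies $\Pr(\Phi(f_Z)\ge\rho)\ge p$ at every pair in $\mathcal S$. Then for each $\varepsilon>0$, some learner satisfies $\mathbb E\Phi\ge\rho-\varepsilon$ on $\mathcal S$.

*Proof.* Let $|f|\le B$ and $B'=B+e^B$, so that $\rho\le B'$. Run $m$ independent copies of the learner. Estimate $\Phi$ for each output by sample means over $n$ fresh samples from each law. Each estimate has mean absolute error at most $B'/\sqrt n$. The output with the largest estimate satisfies
$$\mathbb E\Phi\ge\rho-2B'(1-p)^m-2mB'/\sqrt n .$$
Choose $m$ large, and then $n$. ∎

**Guards from statistics.** Let $\varphi:\mathsf X^b\to[0,1]$, $\bar\varphi=\sup_{P\in\mathcal P}P^b\varphi$ and $0<\lambda\le\frac12$. Then $F=\log(1+\lambda(\varphi-\bar\varphi))$ is a guard. Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$,
$$Q^bF\ge\lambda(Q^b\varphi-\bar\varphi)-\lambda^2.\tag{2}$$
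For a detector $T$, let $\varphi_{T,H}$ be the seed average of $1-(T\wedge H)/H$, a function on $\mathsf X^H$. Then
$$Q^H\varphi_{T,H}-\bar\varphi_{T,H}\ge H^{-1}\Big(\inf_{P\in\mathcal P}\mathbb E_P(T\wedge H)-\mathbb E_QT\Big).\tag{3}$$

**Lemma 6.** If $\sup_{\mathcal S}D\le K<\infty$ and $\sup_{\mathcal S}C^{(k)}_{P,Q}(T)\le C<\infty$, then $\sup_{P\in\mathcal P}\mathbb E_PT^2<\infty$.

*Proof.* Let $n=\lceil2C\rceil$ and $(P,Q)\in\mathcal S$. Take $\nu\ge k$ with $\mathbb P_P(T>\nu)>0$, and condition on $T>\nu$. By Markov's inequality, $\{T\le\nu+n\}$ has conditional probability at least $1/2$ under $\mathbb P_\nu$. Let $p$ be its conditional probability under $\mathbb P_P$.

The two conditional laws on $\mathcal F_{\nu+n}$ have divergence $nD(Q\|P)$. Data processing gives $nK\ge\frac12\log(1/p)-\log2$, so $p\ge e^{-2nK}/4$. Hence $T$ has a geometric tail, uniformly in $P$. ∎

## 4. Lower bounds: extracting a learner from a detector

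The main idea is that the logarithmic increments of a detector's no-change value function are witnesses of divergence, and that this function can be estimated from samples. The increments are those of a Doob $h$-transform. Weighting change times by survival probabilities is classical; see [13].

Let $T\le H$ be a bounded detector. Fix $(P,Q)$, $s>0$ and an integer $k\ge0$. A *history* is $h=(u,x_1,\dots,x_t)$, with seed $u$ and length $|h|=t$. It is *live* if $T>t$ on it. Write $hx$ for $h$ extended by $x$, and $h_t$ for the observed history. Define
$$V(h)=\int e^{-s(T(h,z)-|h|)^+}P^H(dz)\in[e^{-sH},1],\tag{4}$$
where $T(h,z)$ is the value of $T$ when $h$ is continued by $z$. For live $h$, put
$$f_h(x)=\log V(hx)-\log V(h)-s .\tag{5}$$
For live $h$ we have $V(h)=e^{-s}\int V(hx)P(dx)$. Therefore
$$Pe^{f_h}=1,\qquad \Phi(f_h)=Qf_h,\qquad |f_h|\le sH .$$
Define a finite measure on live histories by
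$$\mu=\sum_{k\le\nu\le t<H}\mathbb P_\nu(T>t,\ h_t\in\cdot\,).$$

**Lemma 7.** Let $G=\mathbb E_P(T-k)^+$ and $C=C^{(k)}_{P,Q}(T)$, and suppose $sG\ge1$. Then the total mass $|\mu|$ is at least $G$, and
$$\frac1{|\mu|}\int\Phi(f_h)\,\mu(dh)\ge\frac{\log(sG)}C-s .$$

*Proof.* We have $G=\sum_{\nu\ge k}\mathbb P_P(T>\nu)$ and $|\mu|=\sum_{\nu\ge k}\mathbb E_\nu(T-\nu)^+$. Hence $G\le|\mu|\le CG$.

Since $V(h_T)=1$, on $\{T>\nu\}$ we have the telescoping identity
$$\sum_{t=\nu}^{T-1}\big(f_{h_t}(X_{t+1})+s\big)=-\log V(h_\nu).$$
Under $\mathbb P_\nu$ and for $t\ge\nu$, the observation $X_{t+1}$ has law $Q$ and is independent of $h_t$. Also $h_\nu$ has the same law as under $\mathbb P_P$. Taking expectations and summing over $\nu$ gives
$$\int(\Phi(f_h)+s)\,d\mu=\sum_{\nu\ge k}\mathbb E_P\big[-\mathbf 1_{\{T>\nu\}}\log V(h_\nu)\big].\tag{6}$$
On the other hand,
$$\sum_{\nu\ge k}\mathbb E_P\big[\mathbf 1_{\{T>\nu\}}V(h_\nu)\big]=\mathbb E_P\sum_{k\le\nu<T}e^{-s(T-\nu)}\le\frac1{e^s-1}\le\frac1s .$$
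The weights $\mathbf 1_{\{T>\nu\}}\,d\mathbb P_P$, summed over $\nu\ge k$, have total mass $G$. By Jensen's inequality, (6) is at least $G\log(sG)\ge(|\mu|/C)\log(sG)$. ∎

Truncating a detector does not increase its delay, and $\Phi\le D$. Applying Lemma 7 to $T\wedge H$ and letting $H\to\infty$ therefore recovers the classical bound. If $\mathbb E_PT\ge\gamma$ and $s(\gamma-k)>1$, then
$$\big(D(Q\|P)+s\big)\,C^{(k)}_{P,Q}(T)\ge\log\big(s(\gamma-k)\big).\tag{7}$$
The next result replaces $D$ by $\kappa$.

**Proposition 8.** Let $\mathrm{ARL}^\circ(T)\ge\gamma$, $M=\sup_{\mathcal S}rC^{(k)}_{P,Q}(T)<\infty$ and $s(\gamma-k)>1$. Then
$$\kappa(\mathcal S)\ge\frac{\log(s(\gamma-k))}M-\frac s{r_0}.$$

*Proof.* Fix $G_0\in(1/s,\gamma-k)$ and $\varepsilon>0$. Choose $H$ with $\mathbb E_P(T\wedge H)\ge G_0+k$ for all $P\in\mathcal P$, and replace $T$ by $T\wedge H$. Put
$$\rho=r\log(sG_0)/M-s\ge-s .$$

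*Step 1: finding a good history.* Fix a pair in $\mathcal S$, and let $A$ be the set of live histories with $\Phi(f_h)\ge\rho-\varepsilon$. Lemma 7 gives
$$\varepsilon G_0\le\varepsilon|\mu|\le\int(\Phi(f_h)-\rho+\varepsilon)\,d\mu\le(sH+s+\varepsilon)\,\mu(A).$$

The learner draws $(\nu,t)$ uniformly from $\{0,\dots,H-1\}^2$. If $k\le\nu\le t$, it forms a history $h$ from a fresh seed, $\nu$ samples from $P$, and $t-\nu$ samples from $Q$. If no live history results, it outputs $0$. The probability of obtaining $h\in A$ is
$$\frac{\mu(A)}{H^2}\ge p:=\frac{\varepsilon G_0}{H^2(sH+s+\varepsilon)},$$
and $p$ does not depend on the pair.

*Step 2: estimating $f_h$.* The function $V$ depends on the unknown $P$. The learner replaces the integral in (4) by an average over $n$ fresh independent draws from $P^H$, obtaining $\hat V$. It outputs $\hat f_h$, defined by (5) with $\hat V$ in place of $V$. Again $\hat V\in[e^{-sH},1]$ and $|\hat f_h|\le sH$.

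At each fixed history, $\mathbb E|\log\hat V-\log V|\le e^{sH}/\sqrt n$. By Fubini's theorem,
$$\mathbb E\big[\,|\Phi(\hat f_h)-\Phi(f_h)|\ \big|\ h\big]\le2e^{sH}(1+e^{sH})/\sqrt n .$$
Choose $n$ so that this is at most $\varepsilon/2$. By Markov's inequality, the output satisfies $\Phi\ge\rho-2\varepsilon$ with probability at least $p/2$, at every pair.

*Step 3: boosting.* Lemma 5 yields a learner with $\mathbb E\Phi\ge\rho-3\varepsilon$ on $\mathcal S$. Divide by $r$, then let $\varepsilon\downarrow0$ and $G_0\uparrow\gamma-k$. ∎

Condition (1) imposes a second lower bound, through a change at time zero. Restarting a test on fresh data is the device used in [8].

**Proposition 9.** Suppose $T$ satisfies (1), $M=\sup_{\mathcal S}r\,\mathbb E_QT<\infty$, $0<s\le1$ and $z:=2\gamma^{-\theta}/s<1$. Then
$$\Gamma(\mathcal S)\ge\frac{\log(1/z)}M-\frac s{r_0}.$$

*Proof.* For $P\in\mathcal P$,
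$$\mathbb E_Pe^{-sT}=\int_0^\infty se^{-st}\,\mathbb P_P(T\le t)\,dt\le\gamma^{-\theta}+\frac1{s\gamma}\le z.$$
Restart $T$ with a fresh seed after each alarm, and let $J\le b$ count the alarms in $b$ observations. Markov's inequality gives $\mathbb P_P(J\ge i)\le e^{sb}z^i$. Hence $\mathbb E_Pz^{-J}\le(b+1)e^{sb}$.

By Jensen's inequality, the seed average $F$ of $J\log(1/z)-sb-\log(b+1)$ is a guard. Wald's identity gives $(\mathbb E_QJ+1)\,\mathbb E_QT\ge b$. Therefore
$$g_F\ge\Big(\frac rM-\frac1b\Big)\log\frac1z-s-\frac{\log(b+1)}b .$$
Divide by $r$ and let $b\to\infty$. ∎

## 5. Upper bounds: building a detector from a learner

We first remove the unknown normalizer $Pe^f$, using conformal e-values (see [14]).

**Lemma 10.** For every learner and every $\varepsilon>0$ there is a score $F$ such that $P^{a+b}e^F=1$ for every law $P$, and $g_F(P,Q)\ge\mathbb E\Phi_{P,Q}(f_Z)-\varepsilon$ for every pair of laws.

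*Proof.* Let $|f|\le B$, and take $a=N+mn$ and $b=N+m$. Form $Z$ from $N$ of the first $a$ coordinates and $N$ of the last $b$. Assign to each of the remaining $m$ right coordinates $x$ its own $n$ unused left coordinates $y_1,\dots,y_n$. Let $F$ be the sum of the $m$ terms
$$f_Z(x)-\log\frac{e^{f_Z(x)}+\sum_{i\le n}e^{f_Z(y_i)}}{n+1}.$$
For i.i.d. data these terms are independent given $Z$. By exchangeability, the exponential of each has conditional mean one. Thus $P^{a+b}e^F=1$.

Under $P^a\otimes Q^b$, the inequality $-\log y\ge1-y$ shows that each term has conditional mean at least $\Phi(f_Z)-e^B/(n+1)$. Hence
$$g_F\ge\mathbb E\Phi(f_Z)-\frac{e^B}{n+1}-\frac{(B+1)N}{N+m}.$$
Take $m$ and $n$ large. ∎

**The detector.** It is a window-limited scan in the tradition of [1, 3], with lower thresholds for the first $w$ candidate change times.

Fix $\theta\in[0,1]$ and a finite or countable list of scores $F_1,F_2,\dots$ of shapes $(a_j,b_j)$. Put
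$$L_j=\Big\lfloor\frac w{\max(a_j,b_j)}\Big\rfloor,\qquad A_\nu=\begin{cases}w^2\gamma^\theta,&\nu<w,\\ 8\gamma,&\nu\ge w.\end{cases}$$
We run a walk $(\nu,j)$ for every $j$ when $\nu\ge w$, and for every guard $F_j$ when $\nu<w$. For $1\le i\le L_j$, its $i$th step is $F_j$ applied to the observations with indices in
$$(\nu-ia_j,\ \nu-(i-1)a_j]\quad\text{and}\quad(\nu+(i-1)b_j,\ \nu+ib_j].$$
Different steps use disjoint data, all within $(\nu-w,\nu+w]$.

The walk *signals* at time $\nu+ib_j$ if its first $i$ steps sum to at least $\log(2^jA_\nu)$. Let $T'$ be the first time any walk signals. Let $\sigma\ge1$ be an independent geometric variable with mean $8\gamma$, and set $T_\gamma=T'\wedge\sigma$.

**Proposition 11.** For all large $\gamma$, we have $T_\gamma\in\mathcal T_\theta(\gamma)$ and
$$\mathbb P_P(T_\gamma\le t)\le\frac{\gamma^{-\theta}}w+\frac t{4\gamma}\qquad(P\in\mathcal P).\tag{8}$$
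Fix $j$ and $c>0$. Uniformly over $\nu$, and over all $P\in\mathcal P$ and $Q$ with $g:=g_{F_j}(P,Q)\ge c$,
$$\mathbb E_\nu[T_\gamma-\nu\mid T_\gamma>\nu]\le\frac{\log\gamma}g\times\begin{cases}1+o(1),&\nu\ge w,\\ \theta+o(1),&\nu<w\text{ and }F_j\text{ is a guard.}\end{cases}$$

*Proof. False alarms.* By Ville's inequality, walk $(\nu,j)$ signals with $\mathbb P_P$-probability at most $2^{-j}/A_\nu$. A union bound, together with $\Pr(\sigma\le t)\le t/(8\gamma)$, gives (8). For $w\ge4$,
$$\mathbb E_P(T_\gamma\wedge\lceil4\gamma\rceil)\ge\int_0^\infty\Big(1-\frac1w-\frac t{4\gamma}\Big)^+dt=2\gamma\Big(1-\frac1w\Big)^2\ge\gamma .$$

*Conditioning on survival.* We use an induction like that in the Lovász local lemma. Let $q_t=\mathbb P_P(T'>t)$, with $q_t=1$ for $t\le0$.

The event that some walk signals during $(t-2w,t]$ involves only walks with $t-3w<\nu<t$. So it depends only on data after time $t-4w$. Its probability is at most $\delta:=1/w+3w/(8\gamma)$, which tends to zero. By independence,
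$$q_{t-2w}-q_t\le\delta\,q_{t-4w}.$$
For $\delta\le1/4$, it follows by induction on $t$ that $q_t\ge(1-2\delta)q_{t-2w}$. Indeed, the induction hypothesis gives $q_{t-4w}\le2q_{t-2w}$.

Consequently, if $Y\ge0$ depends only on data after time $\nu-w$, then
$$\mathbb E_\nu[Y\mid T'>\nu]\le\frac{\mathbb E_\nu[Y\mathbf 1_{\{T'>\nu-2w\}}]}{q_\nu}=\frac{q_{\nu-2w}}{q_\nu}\,\mathbb E_\nu Y\le\frac{\mathbb E_\nu Y}{1-2\delta}.\tag{9}$$

*Delay.* Let $Y=ib_j$ if walk $(\nu,j)$ first signals at step $i$, and let $Y=8\gamma$ if it never signals. Since $\sigma$ is independent and memoryless, the conditional delay is at most $\mathbb E_\nu[Y\mid T'>\nu]$.

Under $\mathbb P_\nu$ the steps of this walk are i.i.d., with mean $b_jg$ and absolute value at most $B=\|F_j\|_\infty$. The threshold is $O(\log\gamma)$, while $L_j$ has order $(\log\gamma)^2$. For large $\gamma$, Hoeffding's inequality therefore bounds the probability of no signal by $\exp(-L_jc^2/(8B^2))=o(1/\gamma)$.

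Wald's bound, applied to an infinite extension of the walk, now gives
$$\mathbb E_\nu Y\le\frac{\log(2^jA_\nu)+B}g+o(1).$$
Combine this with (9) and $g\le B$. ∎

## 6. Proof of Theorem 2

In all lower bounds from here on, take $s=1/\log\gamma$.

**(a)** Proposition 8 with $k=w$ gives $\liminf W_{\rm late}/\log\gamma\ge1/\kappa$.

For $0<c<\kappa$, Lemma 10 gives a score $F_1$ that is valid under every law and has $g_{F_1}\ge cr$ on $\mathcal S$. Proposition 11 with this single score gives $\limsup W_{\rm late}/\log\gamma\le1/c$, with false-alarm control under every law. Let $c\uparrow\kappa$.

**(b)** For $0<c'<\Gamma$, choose a guard $F_2$ with $g_{F_2}\ge c'r$ on $\mathcal S$. Used alone in Proposition 11, it gives $1/\kappa\le1/c'$ by (a). Hence $\Gamma\le\kappa$.

Using $F_1$ and $F_2$ together gives $\limsup W_\theta/\log\gamma\le\max\{\theta/c',1/c\}$. The matching lower bounds are Proposition 8 with $k=0$ and, for $\theta>0$, Proposition 9.

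Finally, suppose $W_\theta(\gamma)<r_0\gamma$. Then some $T$ satisfies $\sup_{Q\in\mathcal Q}\mathbb E_QT<\gamma\le\mathrm{ARL}^\circ(T)$. For large $H$, the right side of (3) is bounded away from zero on $\mathcal Q$. Then (2) with small $\lambda$ gives $\Gamma>0$.

**(c)** Only the lower bound $1/\kappa$ needs checking. In the first case, Lemma 6 shows that $\mathrm{ARL}=\mathrm{ARL}^\circ$ for every detector with finite worst-case delay. In the second case, apply (7) at each pair. ∎

## 7. Proof of Theorem 1(a) and (b)

**Lower bound.** Let $\mathrm{ARL}(T)\ge\gamma$ and $M=\sup_PC_{P,Q}(T)<\infty$. On each nonempty class $\mathcal P_{T,K}$, the ordinary and uniform ARL of $T$ agree. Proposition 8 therefore gives
$$\kappa(\mathcal P_{T,K},Q)\ge\log(s\gamma)/M-s\qquad\text{for every }K.$$
Taking $\tau=T$ in the definition of $\kappa^*$ gives $(\kappa^*+s)M\ge\log(s\gamma)$, as required.

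**Upper bound.** Fix $0<c<\kappa^*$. Choose $\tau$ with $C:=\sup_PC_{P,Q}(\tau)<\infty$ and $\kappa(\mathcal P_{\tau,K},Q)>c$ for all $K$. Let $n=\lceil4C\rceil$. Choose $t_0=2^{i_0}$ with
$$t_0\ge(128n)^2,\qquad 12n/\log t_0\le1/c,$$
and put $K=1+8t_0^3$.

We construct detectors $T_1$ and $T_2$, each with delay at most $(1/c+o(1))\log\gamma$ uniformly over *all* of $\mathcal P$. They will satisfy
$$\mathbb E_PT_1\ge2\gamma\ \text{ on }\mathcal P_{\tau,K},\qquad \mathbb E_PT_2\ge2\gamma\ \text{ on }\mathcal P\setminus\mathcal P_{\tau,K}.$$
Choosing between them by a fair coin at time zero gives ARL at least $\gamma$. The conditional delay of the mixture is a convex combination of the two conditional delays. Letting $c\uparrow\kappa^*$ then proves the limit in (a).

*Construction of $T_1$.* If $\mathcal P_{\tau,K}$ is empty, take $T_1=1$. Otherwise choose a learner that uses only $P$-samples, with $|f|\le B$ and $\mathbb E\Phi\ge c'>c$ on $\mathcal P_{\tau,K}$. On that class,
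$$\Pr(\Phi(f_Z)\ge c)\ge p:=(c'-c)/(B+1).$$
Let $Z=(X_1,\dots,X_N)$, $\xi=f_Z-Qf_Z+c$ and $A=4\gamma/p$. Let $T_1$ be the first $t$ such that $\sum_{i=l+1}^t\xi(X_i)\ge\log A$ for some $N\le l<t$.

For every $Z$ we have $Q\xi=c$. So from every history, the expected delay is at most $N+(\log A+2B+c)/c$.

On $\{\Phi(f_Z)\ge c\}$,
$$Pe^\xi\le e^{c-Qf_Z}(1+Qf_Z-c)\le1.$$
On this event, Ville's inequality gives $\mathbb P_P(T_1\le t\mid Z)\le t/A$, so $\mathbb E_P[T_1\mid Z]\ge A/2$. Hence $\mathbb E_PT_1\ge pA/2=2\gamma$ on $\mathcal P_{\tau,K}$.

*Construction of $T_2$.* For a history $h$ that is live for $\tau$, let $B_h\subset\mathsf X^n$ be the set of continuations on which $\tau$ stops within $n$ further steps. Call $h$ *good* if $Q^n(B_h)\ge1/2$. Two applications of Markov's inequality give
$$\mathbb P_\nu(\tau>\nu+n\mid\tau>\nu)\le\tfrac14,\qquad \mathbb P_P(h_\nu\text{ is good}\mid\tau>\nu)\ge\tfrac12 .\tag{10}$$

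Draw an independent $\sigma$ with $\Pr(\sigma=\nu)=1/(\nu(\nu+1))$ for $\nu\ge1$. Put $m=24+\lceil4\log(2\gamma)/\log t_0\rceil$. Define $T_2$ as follows.

* If $\tau\le\sigma$, stop at $\tau$.
* If $\tau>\sigma$ and $h_\sigma$ is not good, stop at $\sigma$.
* Otherwise, read the later data in groups of $m$ blocks of length $n$. Stop after the first group in which at least $m/2$ blocks lie in $B_{h_\sigma}$.

A group consisting of post-change data causes a stop with probability at least $1/2$. So from any point of the group phase, the expected remaining time under $Q$ is at most $3mn$. Given $\{\tau>\nu,\sigma>\nu\}$, the first phase lasts at most $C$ further steps in $\mathbb P_\nu$-expectation, because $\sigma$ is independent of $\tau$. Therefore
$$C_{P,Q}(T_2)\le C+3mn\le(1/c+o(1))\log\gamma .$$

*The ARL of $T_2$.* Suppose $\mathbb E_P\tau^2>K$, and write $q_t=\mathbb P_P(\tau>t)$. If $q_{2^i}\le8^{i_0-i}$ held for all $i\ge0$, we would have
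$$\mathbb E_P\tau^2\le1+\sum_{i\ge0}4^{i+1}q_{2^i}\le K.$$
So there is a least $i$ with $q_{2^i}>8^{i_0-i}$, and $i>i_0$. Then $t=2^{i-1}\ge t_0$ satisfies
$$q_t\le8q_{2t},\qquad q_{2t}\ge(2t)^{-3}.$$
We have $\sum_{\nu=t}^{2t-1}\mathbb P_P(\nu<\tau\le\nu+n)\le nq_t\le 8nq_{2t}$. Hence some $\nu\in[t,2t)$ satisfies
$$\mathbb E_P[P^n(B_{h_\nu})\mid\tau>\nu]\le8n/t .$$
By Markov's inequality and (10), the event
$$\{\sigma=\nu,\ \ \tau>\nu,\ \ h_\nu\text{ good},\ \ P^n(B_{h_\nu})\le32n/t\}$$
has probability at least $(4t^2)^{-1}\cdot(2t)^{-3}\cdot\frac14\ge t^{-6}$.

On this event, each group causes a stop with probability at most $2^m(32n/t)^{m/2}\le t^{-m/4}$. Therefore
$$\mathbb E_PT_2\ge t^{m/4-6}\ge t_0^{m/4-6}\ge2\gamma .$$

**The remaining claims.** The inequality $\Gamma\le\kappa$ is in Theorem 2. Next, $\kappa\le\kappa^*$ because shrinking the class cannot decrease $\kappa$. The inequality $\kappa^*\le I(Q)$ follows from the limit just proved and (7).

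Under the hypothesis of (b), Lemma 6 shows that for every admissible $\tau$ we have $\mathcal P_{\tau,K}=\mathcal P$ for large $K$. So $\kappa^*=\kappa$. The detector $T_1$, built for all of $\mathcal P$, then suffices alone. Its delay bound holds from every history, so it also bounds Lorden's delay. ∎

## 8. Proof of Theorem 3

**(a)** Consider the rational-valued simple functions on a countable algebra generating $\mathcal A$. Any bounded measurable function is an $L^1(P+Q)$ limit of a uniformly bounded sequence of them. So the supremum of $\Phi_{P,Q}$ over this countable set is $D(Q\|P)$, for every pair.

Apply Lemma 10 to each of these functions, viewed as a learner that ignores its data, with $\varepsilon=1,\frac12,\frac13,\dots$. This gives countably many scores whose rates have supremum $D(Q\|P)$ at every pair.

Add the guards (2) built from the statistics $\varphi_j$ with rational $\lambda$. Each $Q\in\mathcal Q$ has positive rate for one of them.

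Apply Proposition 11 to the combined list with $\theta=0$. At any pair, the delay is $o(\log\gamma)$ uniformly over $\nu<w$. It is at most $(1/D(Q\|P)+o(1))\log\gamma$ uniformly over $\nu\ge w$. The false-alarm bound is (8), and the matching lower bound is (7).

**(b)** Suppose instead that each $Q\in\mathcal Q$ has $\mathbb E_QT_\gamma<\gamma$ for some $\gamma\in\mathbb N$. By (3), the countable family $\{\varphi_{T_\gamma,H}:\gamma,H\in\mathbb N\}$ then shows that $(\mathcal P,\mathcal Q)$ is testable.

**(c)** We need countably many guards whose rates have supremum $I(Q)$ at every $Q\notin\mathcal P$. This is known [8, 15], and we include a short proof. Note that $I(Q)>0$, by compactness and lower semicontinuity of $D$.

Let $0<c<I(Q)$. For each $P\in\mathcal P$, the Donsker–Varadhan formula gives, after subtracting a constant, a bounded continuous $f$ with $Pe^f<1$ and $Qf>c$. The condition $Pe^f<1$ is open in $P$, so finitely many such functions $f_1,\dots,f_m$ cover $\mathcal P$. Then
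$$F(x_1,\dots,x_b)=\min_{l\le m}\sum_{i\le b}f_l(x_i)$$
is a continuous guard. By the law of large numbers, its rate at $Q$ exceeds $c$ for large $b$.

For continuous guards $F$, the sets $\{Q:g_F>c\}$ are open in the separable metrizable space of laws. So countably many of them have the same union as all of them. Doing this for every rational $c>0$ gives the required family.

Combine these guards with the scores from (a) and apply Proposition 11. The lower bounds are (7) and Proposition 9 with $\mathcal S=\mathcal P\times\{Q\}$, using $\Gamma\le I(Q)$. ∎

## 9. Computing $\kappa$, and the separating example

### Proof of Proposition 4

**(a)** Let $0<c<\inf_{\mathcal S}D/r$. Each pair has a bounded continuous $f$ with $\Phi(f)>cr$, and this condition is open in $\mathcal S$. So finitely many functions cover $\mathcal S$. Pick one of them uniformly at random and apply Lemma 5. This gives $\kappa\ge c$.

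Now let the compact sets $\mathcal P$ and $\mathcal Q$ be disjoint. By compactness of $\mathcal P\times\mathcal Q$, there are a finite vector $v$ of bounded continuous functions and $\eta>0$ with $\|Pv-Qv\|\ge\eta$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$. Let $\varphi$ indicate that the average of $v$ over $b$ observations is at distance at least $\eta/2$ from $\{Pv:P\in\mathcal P\}$. For large $b$, Chebyshev's inequality gives $P^b\varphi\le1/3$ and $Q^b\varphi\ge2/3$ uniformly. Then (2) gives $\Gamma>0$.

**(b)** Let all the laws be at most $L\lambda$, where $\lambda$ is a probability measure. The set of laws with this bound is weakly compact. Within it, weak convergence implies convergence of the integral of every bounded measurable function, by approximation in $L^1(\lambda)$ with bounded continuous functions. The same holds for finite products.

So the payoff $\mathbb E\Phi_{P,Q}(f_Z)$ of each learner is continuous on the closure $\overline{\mathcal S}$. Hence $\kappa(\mathcal S)=\kappa(\overline{\mathcal S})$, and (a) applies. The minimum is attained by lower semicontinuity.

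**(c)** Fix $N$, and let $\lambda$ be the dominating measure. Let $u_\Pi$ and $v_\Pi$ be the densities of the two mixtures with respect to $\lambda^{2N+1}$. The $\Pi$-average payoff of a learner $f$ is
$$\int(u_\Pi f-v_\Pi e^f+v_\Pi).$$
The set $\{|f|\le B\}$ is convex and weakly compact in $L^2(\lambda^{2N+1})$. On it the payoff is concave and norm-continuous, hence weakly upper semicontinuous. The payoff is affine in $\Pi$. Fan's minimax theorem [16] therefore gives
$$\sup_{|f|\le B}\ \inf_{\mathcal S}\mathbb E\Phi=\inf_\Pi\ \sup_{|f|\le B}\int(u_\Pi f-v_\Pi e^f+v_\Pi).$$

The inner supremum is attained by clipping $\log(u_\Pi/v_\Pi)$ to $[-B,B]$. It is at most $D(u_\Pi\|v_\Pi)$, and falls short of it by at most
$$e^{-B}+\int u_\Pi\big(\log(u_\Pi/v_\Pi)-B\big)^+ .$$
Since $t\mapsto t(\log t-B)^+$ is convex, the last integral is jointly convex in $(u_\Pi,v_\Pi)$. It is therefore at most $\epsilon_B$.

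Letting $B\to\infty$ shows that the best value with $N$ samples is $\inf_\Pi D(u_\Pi\|v_\Pi)$. This value is nondecreasing in $N$, because a learner can ignore samples. Its limit is $\kappa$. ∎

### Proof of Theorem 1(c)

Let $\mathsf X$ be the disjoint union of the cube $\{-1,1\}^{\mathbb N}$ and $\mathbb N$. Let $Q$ be the uniform law on the cube. Choose $\beta,\chi\in[0,1)$ with
$$-\tfrac12\log(1-\beta^2)=\alpha_2-\alpha_1,\qquad-\tfrac12\log(1-\chi^2)=\alpha_3-\alpha_2 .$$
Let $\mathcal P$ consist of the laws
$$P_{ij}=e^{-\alpha_1}R_{ij}+(1-e^{-\alpha_1})\delta_i,\qquad dR_{ij}=(1+\beta x_{2i})(1+\chi x_{2j+1})\,dQ,\qquad i,j\ge1 .$$
Pre-change data reveal the index $i$, but no fixed sample size suffices to learn $j$.

*The KL projection.* Direct calculation gives $D(Q\|P_{ij})=\alpha_3$ for all $i,j$. So $I(Q)=\alpha_3$, and $\kappa^*=\kappa$ by Theorem 1(b).

*The learnable divergence.* Fix $i$ and let $j\to\infty$. The laws $P_{ij}$ have densities at most $8$ with respect to $(Q+\delta_i)/2$. They converge weakly to
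$$P_i=e^{-\alpha_1}(1+\beta x_{2i})Q+(1-e^{-\alpha_1})\delta_i ,$$
and $D(Q\|P_i)=\alpha_2$. Proposition 4(b), applied to this subfamily, gives $\kappa\le\alpha_2$.

For the reverse inequality, use the following learner. If its $P$-sample contains no integer, it outputs $0$. Otherwise it takes the first integer $i$ in the sample, and outputs $\alpha_1-\log(1+\beta x_{2i})$ on the cube and $-B$ on $\mathbb N$. At every $P_{ij}$ its payoff is
$$(1-e^{-\alpha_1N})\big(\alpha_2-(1-e^{-\alpha_1})e^{-B}\big).$$
Letting $N,B\to\infty$ gives $\kappa=\alpha_2$.

*The testing rate.* The function equal to $\alpha_1-\varepsilon$ on the cube and $-B$ on $\mathbb N$ is a guard for large $B$. So $\Gamma\ge\alpha_1$.

Conversely, any guard $F$ on $\mathsf X^b$ satisfies $e^{-\alpha_1b}R_{ij}^be^F\le1$. As $i,j\to\infty$, $R_{ij}\to Q$ weakly with densities at most $4$. As in the proof of Proposition 4(b), it follows that $Q^be^F\le e^{\alpha_1b}$. Jensen's inequality gives $g_F\le\alpha_1$. Hence $\Gamma=\alpha_1$. ∎

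## 10. Scope

The results are first-order and concern independent observations. The detectors are not claimed to be computationally efficient. Theorem 1 covers ordinary ARL with no assumptions, but $\kappa^*$ is less explicit than $\kappa$ when the divergences are unbounded. For the worst case over a composite post-change class under ordinary ARL, Theorem 2 gives an upper bound in general, and I prove it sharp under either condition of part (c).
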